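# Equitable colourings of hypergraphs by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kierstead and Mubayi proved that a triple system of maximum degree $d\ge2$ has an equitable $r$-colouring whenever $r>10^7\sqrt d\log^2 d$, and that one can be found in expected polynomial time. We give a short, self-contained proof of both statements, without the logarithms and for every uniformity. Using only independent random choices, we map the vertices onto an interval of integers so that every edge is spread out. We then sort the vertices and cut the list into $r$ pieces.

## 1. Introduction

A *$k$-graph* is a hypergraph whose edges all have $k$ vertices. A set of vertices is *independent* if it contains no edge. An *equitable $r$-colouring* is a partition of the vertices into $r$ independent sets whose sizes differ by at most one.

**Theorem.** *Let $k\ge3$ and $d\ge1$, and let $H$ be a $k$-graph with $n$ vertices and maximum degree at most $d$. For every integer*
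$$r\ge 300\,d^{1/(k-1)},$$
*$H$ has an equitable $r$-colouring. For fixed $k$, a randomized algorithm finds one in expected time polynomial in $n$, uniformly in $d$ and $r$.*

Since $10^7\log^2d>300$ for $d\ge2$, the case $k=3$ contains the main theorem of Kierstead and Mubayi [8, Theorem 2], including its algorithmic part.

### Previous proofs

The proof in [8] uses the Local Lemma twice, the Kim–Vu inequality, two rebalancing stages, and repeated applications of the Hajnal–Szemerédi theorem. Its algorithm needs constructive versions of both the Local Lemma and the Hajnal–Szemerédi theorem.

The simplest earlier route that I know goes through random permutations. The packing results of Lu and Székely [9] give existence for $r\ge c_kd^{1/(k-1)}$; see [14, Corollary 2.4] for this formulation. They rest on the lopsided Local Lemma [3] and on a negative-dependence theorem for random injections. The Moser–Tardos algorithm [11] does not apply in that setting, so finding the colouring takes a constructive Local Lemma that covers permutations. Harris and Srinivasan [6] supplied one. Achlioptas and Iliopoulos [1] and Harvey and Vondrák [7] later gave general frameworks with simpler analyses.

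### What is new

The order of the bound is thus known, and the permutation route gives better constants than ours. The contribution of this note is the proof.

A random bijection gives colour classes of the right sizes, but its values are dependent, and the tools of the second route are there to handle that dependence. We avoid it with two observations.

1. **A surjection is enough.** Suppose the vertices are mapped onto an interval of integers so that every edge is spread out. Sorting the vertices by their images cannot decrease any distance, so every edge stays spread out.
2. **A surjection can be built from independent choices.** Every vertex picks an integer, and every integer picks a vertex. If the interval has length about $n/16$, then collisions are rare enough to be forbidden.

This reduces the theorem to one application of the ordinary Local Lemma for independent variables. No concentration inequality, negative dependence, resampling of permutations or rebalancing is needed, and divisibility plays no role. The case of the Local Lemma that we use has a very short algorithmic proof, which we include. The argument therefore relies on no outside result.

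### Borrowed ideas

The lemma in Section 2 is standard. Its proof is Moser's entropy argument [10], in the backtracking form of [4, 5]. Cutting an ordering into intervals is how Seymour's conjecture on powers of Hamilton cycles implies the Hajnal–Szemerédi theorem [12]. Letting both sides of a bipartite graph choose random neighbours is Walkup's model [13].

## 2. Avoiding patterns

Consider $N$ independent random variables with finite ranges, listed in a fixed order. A *pattern* $A$ assigns values to some of them. Let $|A|$ be the number of variables it involves, and let $p(A)$ be the probability that they take these values. The *weight* of $A$ is
$$w(A)=2^{|A|}p(A).$$
The empty pattern has probability $1$ and weight $1$.

Suppose that some nonempty patterns are *forbidden*. Start with all variables unset, and repeat the following step until all are set.

> Give the first unset variable a fresh random value. If any forbidden patterns appear, choose one by a fixed rule and *erase* it, that is, unset all its variables.

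**Lemma.** *Suppose that, for each variable, the forbidden patterns involving it have total weight at most $1/2$. Then the procedure stops after at most $3N+3$ steps in expectation, and its output contains no forbidden pattern.*

*Proof.* Every forbidden pattern that appears in a step involves the variable just sampled, and that variable is then unset. So no forbidden pattern is present at the end of any step.

If the procedure performs at least $T$ steps, define its *record* to be $(A_1,\dots,A_T)$, where $A_t$ is the pattern erased in step $t$, or the empty pattern if nothing is erased. The entries $A_1,\dots,A_{t-1}$ determine which variables are unset before step $t$, and hence which variable is sampled in that step. We use three facts.

* A given record occurs with probability at most $\prod_t p(A_t)$. Indeed, $A_t$ prescribes the latest sample of each of its variables, the record determines in which steps these samples were drawn, and no sample is erased twice.
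* At most $N$ of the $T$ samples remain unerased, so $\sum_t|A_t|\ge T-N$.
* Given $A_1,\dots,A_{t-1}$, the possibilities for $A_t$ have total weight at most $3/2$. This is because $A_t$ is either empty or a forbidden pattern involving the variable sampled in step $t$.

Summing over all possible records and using these facts in turn gives
$$
\Pr(\text{at least $T$ steps})
\le\sum\prod_{t=1}^T p(A_t)
\le 2^{N-T}\sum\prod_{t=1}^T w(A_t)
\le 2^{N}\left(\tfrac34\right)^{T}.
$$
For $T=3N+u$ this is at most $(3/4)^u$, because $(3/4)^3<1/2$. So the expected number of steps is at most $3N+\sum_{u\ge1}(3/4)^u=3N+3$. ∎

## 3. Proof of the theorem

If $n\le r$, give each vertex its own colour. Assume now that $n>r$. Let $V$ be the vertex set, and put $m=\lceil n/16\rceil$ and $[m]=\{1,\dots,m\}$.

**The random choices.** Consider the grid $V\times[m]$, with a row for each vertex and a column for each integer in $[m]$. Every row and every column independently picks one of its own cells uniformly at random. These $N=n+m\le 2n$ picks are our variables. We forbid all patterns of the following two kinds.

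* **(a)** Two columns pick cells in the same row.
* **(b)** Some $k$ variables pick cells $(v_1,i_1),\dots,(v_k,i_k)$, where $\{v_1,\dots,v_k\}$ is an edge and $i_1,\dots,i_k$ pairwise differ by less than $n/r$.

**Their weights.** A row is involved in no pattern of kind (a). A column is involved in $(m-1)n$ of them, each of weight $4/n^2$. Their total weight is $4(m-1)/n<1/4$.

For kind (b), fix a variable and a value $(v,i)$ for it. At most $d$ edges contain $v$. For each of the other $k-1$ vertices of such an edge, the row of that vertex has at most $2n/r+1<3n/r$ cells whose column differs from $i$ by less than $n/r$. Each cell can be picked only by its row or by its column, and these two probabilities add up to $1/m+1/n\le17/n$. Now sum over the values $(v,i)$ of the fixed variable, whose probabilities add up to $1$. The patterns of kind (b) involving this variable have total weight at most
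$$
2^k d\left(\frac{3n}{r}\cdot\frac{17}{n}\right)^{k-1}
=2d\left(\frac{102}{r}\right)^{k-1}
\le 2\left(\frac{102}{300}\right)^{2}<\frac14 .
$$
The lemma therefore applies, and gives picks with no forbidden pattern.

**The surjection.** Define $f:V\to[m]$ as follows. If some column $i$ picked the cell $(v,i)$, put $f(v)=i$. By (a), there is at most one such column. Otherwise, let $(v,f(v))$ be the cell picked by row $v$.

Every column picked a cell, so $f$ is onto. The cells $(v,f(v))$ were all picked, necessarily by distinct variables. So by (b), every edge contains two vertices whose $f$-values differ by at least $n/r$.

**Sorting and cutting.** List the vertices in nondecreasing order of $f$, and cut the list into $r$ intervals, each with $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ vertices. Since $f$ is onto, the $f$-values of consecutive vertices differ by at most $1$. Within one interval, the $f$-values therefore differ by at most $\lceil n/r\rceil-1<n/r$. Hence no interval contains an edge, and the intervals form an equitable $r$-colouring.

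**Running time.** The procedure takes at most $6n+3$ steps in expectation. Each step draws one random cell and inspects the $O(n^{k-1})$ sets of at most $k$ variables that contain the variable just sampled. Sorting and cutting also take polynomial time. ∎

## 4. Remarks

1. A reader willing to quote the ordinary Local Lemma [2] and the Moser–Tardos algorithm [11] can skip the proof in Section 2. The hypothesis of the lemma gives
$$w(A)\prod_{B}\bigl(1-w(B)\bigr)\ge w(A)\,2^{-|A|}=p(A),$$
where $B$ ranges over the other forbidden patterns that share a variable with $A$. This is the usual Local Lemma condition with $x(A)=w(A)$.

2. The bound on $r$ is optimal up to an absolute constant. The complete $k$-graph on $(k-1)r+1$ vertices has no proper $r$-colouring, and its degree is $\binom{(k-1)r}{k-1}\le(er)^{k-1}$.

3. We have not optimized the constant $300$. This note does not address the constant $2.86$ conjectured in [8] for $k=3$, or the question raised there of a deterministic algorithm.
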